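\documentclass[12pt]{amsart}
\usepackage{fullpage,url}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\hhat}{\hat{h}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fins}{f_{\mathrm{ins}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal local Lehmer inequality for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the optimal exponent in the local Lehmer inequality, for Drinfeld
modules of rank $r$ at a place with potentially stable reduction of rank $s$, is
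$r(r-s+1)/s$. No restriction is placed on the ramification.
\end{abstract}
\maketitle

\section{Introduction}
\footnotetext[1]{2020 Mathematics Subject Classification: Primary 11G09;
Secondary 11G50.}

Throughout, $q$ is a power of a prime $p$, and $A$ is the ring of functions
regular away from a closed point $\infty$ on a smooth projective curve over
$\F_q$. We put $|a|=\#(A/aA)$ for $a\ne0$, and $|0|=0$. The letter $t$ denotes a
non-constant element of $A$. Let $K$ be the function field of a normal
projective variety of positive dimension over $\F_q$, and let $M_K$ be the set
of valuations attached to its prime divisors. With $\tau(x)=x^q$, let
$\phi:A\to K\{\tau\}$ be a Drinfeld module with structure map $\iota:A\to K$ and
rank $r$, so that $\phi_a$ has degree $|a|^r$.

Given $x\in K^{\alg}$ and a place $v$ of $K(x)$ above $v_0\in M_K$, we write
$d=[K(x):K]$, $e=e(v|v_0)$ and $f=f(v|v_0)$. Both $v$ and $v_0$ have value group
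$\Z$. The local height of $x$, as in \cite{Poo} and \cite{Gh}, is
\begin{equation}\label{E:height}
\hhat_v(x)=\deg(v_0)\,\frac{ef}{d}\,g_v(x),\qquad\text{where}\quad
g_v(x)=\lim_{m\to\infty}\frac{\max\{0,-v(\phi_{t^m}(x))\}}{e\,|t|^{rm}}.
\end{equation}
The sum of the local heights is the canonical height $\hhat(x)$.

We call $v_0$ \emph{finite} if $\iota(A)$ is integral at $v_0$. In finite
characteristic, that is when $\ker\iota\ne0$, all places are finite. At a finite
place $\phi$ has potentially stable reduction of some rank $s$ with
$1\le s\le r$, which we call the \emph{stable rank}. The case $s=r$ is that of
potentially good reduction.

Denis \cite{Den} conjectured that $\hhat(x)\ge C/d$ for non-torsion $x$. Ghioca
\cite{Gh} showed that the same bound can fail for a positive local height, and he
proved a substitute. At finite places there are $C>0$ and $k\ge1$, depending only
on $\phi$, such that
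\begin{equation}\label{E:LL}
\hhat_v(x)>0\quad\Longrightarrow\quad\hhat_v(x)\ge\frac{C}{e^{k-1}d}
\end{equation}
(\cite[Theorems 1.4 and 3.10]{Gh}; we quote the 2004 version). For
$\phi_t=a_{r_0}\tau^{r_0}+\dots+a_R\tau^R$ with $r_0\ge1$, his exponent is
$$k=\frac{R^6-2R^5+5R^4-4R^3+4R^2+4R}{4r_0}.$$
When $p\nmid e$ he obtained $k=R/r_0$, with an example showing that this value
cannot be lowered. The bounds of Ghioca \cite{Gh2}, Ingram \cite{In1} and Bosser
and Galateau \cite{BG} concern the global height, or the height at some suitable
place, rather than at a prescribed one. As far as we know, the true exponent in
\eqref{E:LL} under wild ramification has remained unknown. We determine it here.

\begin{theorem}\label{T:main}
There is a constant $C>0$, depending only on $\phi$, with the following
property. Let $v_0$ be a finite place with stable rank $s$, and put
$$k=\frac{r(r-s+1)}{s}.$$
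If $\hhat_v(x)>0$, then $g_v(x)\ge Ce^{-k}$. In particular
$$\hhat_v(x)\ge\frac{C}{e^{k-1}d}\ge\frac{C}{d^{r^2}}.$$
\end{theorem}

For $A=\F_q[t]$ we have $R=r$ and $s\ge r_0$, so \eqref{E:LL} holds with
$k=r(r-r_0+1)/r_0$. For instance, if $r_0=1$, the exponents $18$ and $147$ in
ranks $2$ and $3$ become $4$ and $9$. The new exponent is optimal: for
$$\phi_t=u^{1-q^s}(\tau^s+\tau^{s+1}+\dots+\tau^r)\quad\text{over }K=\F_q(u),
\qquad s<r,$$
Example~\ref{E:trace} gives points with $e$ arbitrarily large,
$d\le(r-s+1)e$, and
$$\hhat_v(x)=\frac{q^s-1}{q^r-1}\;e^{-r(r-s+1)/s}.$$
Thus the tame exponent does not extend to the wild case.

The next theorem separates the tame and wild parts of the ramification. Let
$e_p$ be the largest power of $p$ dividing $e$, and let $\fins$ be the
inseparable degree of the residue extension of $v|v_0$. Note that $\fins=1$ if
$K$ is a global field.

\begin{theorem}\label{T:wild}
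There is a constant $C>0$, depending only on $\phi$, such that if $v_0$ is
finite with stable rank $s$ and $\hhat_v(x)>0$, then
\begin{enumerate}
\item[(a)] $g_v(x)\ge C\,(e\,e_p^{r-s})^{-r/s}$;
\item[(b)] $g_v(x)\ge C\,\max\{e\,e_p\fins,\ e_p^{r-s+1}\}^{-r/s}$.
\end{enumerate}
\end{theorem}

For bounded $e_p$ this gives the exponent $r/s$, which is at most Ghioca's tame
exponent $R/r_0$. Over global fields and for $s<r$, part (b) is optimal in the
whole range of $e$ and $e_p$. To state this, say that a function $B(e)$ is
\emph{attained} at $v_0$ if there are constants $N$ and $C'$ such that, for every
positive multiple $e$ of $N$, there are $x$ and $v|v_0$ with
$$e(v|v_0)=e,\qquad d=ef\le Ne,\qquad 0<g_v(x)\le C'B(e).$$
For such points $\hhat_v(x)=\deg(v_0)g_v(x)$.

\begin{theorem}\label{T:sharp}
\textup{(a)} For every $\phi$ and every finite place with stable rank $s<r$, the
function $(e\,e_p)^{-r/s}$ is attained.

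\textup{(b)} Let $A$, a prime ideal $\mathfrak{p}_0$ of $A$ (possibly zero), and
integers $1\le s<r$ be given. There is a Drinfeld $A$-module of rank $r$ over a
global field, with $\ker\iota=\mathfrak{p}_0$, and a finite place with stable
rank $s$ at which $\max\{e\,e_p,\ e_p^{r-s+1}\}^{-r/s}$ is attained.
\end{theorem}

Let $k(\phi,v_0)$ be the infimum of the $k\ge1$ for which \eqref{E:LL} holds
above $v_0$ with some $C>0$. Theorem~\ref{T:main}, and Theorem~\ref{T:sharp}(a)
with $e=Np^m$, show that $k(\phi,v_0)=1$ if $s=r$, and that
\begin{equation}\label{E:range}
\frac{2r}{s}\le k(\phi,v_0)\le\frac{(r-s+1)r}{s}\qquad\text{if }s<r.
\end{equation}
This determines $k(\phi,v_0)$ whenever $s\ge r-1$. In rank $2$ it equals $4$ at
every finite place without potentially good reduction. For $s\le r-2$ we do not
compute $k(\phi,v_0)$ for each individual module. It is not a function of $r$ and
$s$: by Proposition~\ref{P:family}, every integer multiple of $r/s$ in the range
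\eqref{E:range} occurs. We also find exactly when \cite[Statement 1.2]{Gh} is
true.

\begin{corollary}\label{C:iso}
Inequality \eqref{E:LL} holds at all places with $k=1$ if and only if $\phi$ is
isomorphic over $K^{\alg}$ to a Drinfeld module defined over a finite field.
\end{corollary}

Our examples concern a single place, and they leave Denis's conjecture open.

As in \cite{Gh} and \cite{In1}, we apply the box principle to the points
$\phi_b(x)$. Ghioca sorts these points by valuation and angular component. In
Section~2 we sort them instead by a nearby torsion point, taken modulo the
integers of a stable model. The classes that arise belong to the component
module of the filled Julia set studied by Ingram \cite{In2}. Section~3 contains
the proofs of the theorems and the examples.

\section{Local heights and torsion points}

Fix a finite place $v_0$. Let $\Omega$ be an algebraic closure of the completion
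$K_{v_0}$, let $w$ be the extension of $v_0$ to $\Omega$, and let $\OO$ be its
valuation ring. We put
$$\|y\|=\max\{0,-w(y)\},$$
and we write $y\equiv z$ if $y-z\in\OO$. Thus $\|\cdot\|$ is an ultrametric norm
on the group $\Omega/\OO$. Recall that the degree of any finite extension of
complete discretely valued fields is the product of its ramification index and
residue degree \cite[Chapter II, \S2]{Se}.

Write $\phi_t=\sum_{i=0}^Ra_i\tau^i$ with $a_R\ne0$. Let $S$ be the largest index
$i\ge1$ that minimizes $v_0(a_i)/(q^i-1)$. Choose $\gamma\in\Omega$, of degree
less than $q^S$ over $K$, with $w(\gamma)=-v_0(a_S)/(q^S-1)$. Then
$\Phi=\gamma^{-1}\phi\gamma$ is a stable model: every $\Phi_a$ has coefficients
in $\OO$, and for $a\ne0$ its reduction has degree $|a|^s$ (see
\cite[Proposition 7.1]{Dr} or \cite[\S4.10]{Goss}). We have $q^R=|t|^r$ and
$q^S=|t|^s$. Put
$$n=r-s,\qquad\Phi_t=\sum_{i=0}^Rb_i\tau^i,\qquad\Delta=w(b_R).$$
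Here $b_S$ is a unit and $w(b_i)>0$ for $i>S$. In particular $\Delta>0$ exactly
when $s<r$.

Define $G(y)=\lim_m|t|^{-rm}\|\Phi_{t^m}(y)\|$. If $K(x)$ is embedded in $\Omega$
so that $w$ induces the place $v$, then
$$g_v(x)=G(x/\gamma).$$
The function $G$ is independent of $t$, and it satisfies
$$G(\Phi_a(y))=|a|^rG(y),\qquad G(y\pm z)\le\max\{G(y),G(z)\}$$
(see \cite{Poo} and \cite[\S2]{Gh2}). Hence $G$ vanishes on torsion points, and
$G(y+z)=G(y)$ if $G(z)=0$ or $G(z)<G(y)$.

\begin{lemma}\label{L:basic}
\textup{(a)} For all $y$ we have $G(y)\le\|y\|\le G(y)+\Delta$, so $G$ is a
function on $\Omega/\OO$. If $\|y\|>\Delta$, then $G(y)=\|y\|-\Delta/(q^R-1)$.

\textup{(b)} Assume $s<r$, and put $\rho=\min_{i>S}w(b_i)/(q^i-q^S)>0$. If
$\|y\|<\rho$, then $\|\Phi_t(y)\|=|t|^s\|y\|$. For all $y$ we have
$G(y)\le\rho^{1-r/s}\|y\|^{r/s}$.
\end{lemma}

\begin{proof}
The $b_i$ are integral, so $\|\Phi_t(y)\|\le q^R\|y\|$ and $G(y)\le\|y\|$. If
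$\|y\|>\Delta$, then $q^R\|y\|-\Delta>q^{R-1}\|y\|$. The leading term therefore
dominates, and $\|\Phi_t(y)\|=q^R\|y\|-\Delta>\|y\|$. Iterating gives the formula
for $G(y)$, and the rest of (a) follows.

If $0<\|y\|<\rho$, the term $b_Sy^{q^S}$ dominates, which gives the first claim
of (b). The second claim is clear for $\|y\|=0$, and for $\|y\|\ge\rho$ it
follows from $G(y)\le\|y\|$. If $0<\|y\|<\rho$, replacing $y$ by $\Phi_t(y)$
multiplies both sides by $|t|^r$. Finitely many such steps lead to the case
$\|y\|\ge\rho$.
\end{proof}

Let $\Phi[a]$ be the set of roots of $\Phi_a$ in $\Omega$, and let
$T=\bigcup_m\Phi[t^m]$.

\begin{lemma}\label{L:torsion}
Let $0\ne a\in A$.

\textup{(a)} The image of $\Phi[a]$ in $\Omega/\OO$ has $|a|^n$ elements.

\textup{(b)} For every $y\in\Omega$ there is $\xi\in\Phi[a]$ with
$\|y-\xi\|\le|a|^{-s}\|\Phi_a(y)\|$.
\end{lemma}

\begin{proof}
Counted with multiplicity, $\Phi_a$ has $|a|^r$ roots, of which $|a|^s$ are
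integral. All roots have the same multiplicity, so (a) follows.

For (b) we may assume $\Phi_a(y)\ne0$. The polynomial $\Phi_a(Z)-\Phi_a(y)$ has a
unit coefficient in degree $|a|^s$. By its Newton polygon it has a root $z$ with
$w(z)\ge|a|^{-s}w(\Phi_a(y))$. Take $\xi=y-z$.
\end{proof}

By the Riemann--Roch theorem there is a constant $c_A$ such that, for every real
$Y\ge1$, more than $Y$ elements $b\in A$ satisfy $|b|\le c_AY$.

\begin{lemma}\label{L:box}
Assume $s<r$. Let $0<\epsilon\le\Delta$ and $M=2|t|^s\Delta/\epsilon$.

\textup{(a)} If $G(y)\le\Delta M^{-r/s}$, then $\|y-\xi\|<\epsilon$ for some
$\xi\in T$.

\textup{(b)} If $G(y)\le\Delta c_A^{-r}M^{-(n+1)r/s}$, then there is
$0\ne b\in A$ with $|b|\le c_AM^{n/s}$ and $\|\Phi_b(y)\|<\epsilon$.
\end{lemma}

\begin{proof}
Let $a$ be the power of $t$ with $M/|t|^s<|a|^s\le M$. Under the hypothesis of
(a) we have $G(\Phi_a(y))\le\Delta$, so $\|\Phi_a(y)\|\le2\Delta$ by
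Lemma~\ref{L:basic}(a). Lemma~\ref{L:torsion}(b) gives $\xi\in\Phi[a]$ with
$\|y-\xi\|\le2\Delta/|a|^s<\epsilon$.

Under the hypothesis of (b), every $b$ with $|b|\le c_AM^{n/s}$ satisfies
$G(\Phi_b(y))\le\Delta M^{-r/s}$. So there is $\xi_b\in\Phi[a]$ with
$\|\Phi_b(y)-\xi_b\|<\epsilon$. There are more than $M^{n/s}\ge|a|^n$ such $b$.
By Lemma~\ref{L:torsion}(a), two distinct ones $b',b''$ have
$\xi_{b'}\equiv\xi_{b''}$. Take $b=b'-b''$.
\end{proof}

Multiplying $w$ by a positive constant multiplies $\|\cdot\|$, $G$, $\Delta$ and
$\rho$ by that constant, and the three lemmas remain valid. Given a finite
extension $K_0$ of $K_{v_0}$, we say that $w$ is \emph{normalized on $K_0$} if it
has been rescaled so that $w(K_0^\times)=\Z$. The constants implied by $\ll$ and
$\gg$ depend only on $\phi$, $v_0$ and fixed auxiliary choices such as $K_0$.

\begin{lemma}\label{L:ppower}
Assume $s<r$. Let $K_0$ contain $\gamma$ and $\Phi[t]$, and normalize $w$ on
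$K_0$. Let $\xi\in T$.

\textup{(a)} For every finite extension $E$ of $K_0$, the degree $[E(\xi):E]$ is
a power of $p$. In particular $\|\xi\|\in\Z[1/p]$.

\textup{(b)} If $\delta=\|y-\xi\|\notin\Z[1/p]$, then
$G(y)\gg\min\{1,\delta\}^{r/s}$.
\end{lemma}

\begin{proof}
Suppose first that $\Phi_t(\xi)\in E$. The conjugates of $\xi$ over $E$ lie in
$\xi+\Phi[t]$. So $E(\xi)/E$ is normal, and its automorphism group embeds in the
$p$-group $\Phi[t]$. Its degree is therefore a power of $p$. In general we apply
this to each step of the tower of fields $E(\Phi_{t^j}(\xi))$. This proves (a).

For any $\xi'\in T$, part (a) gives $\|\xi-\xi'\|\ne\delta$, and so
$\|y-\xi'\|\ge\delta$. Now apply Lemma~\ref{L:box}(a) with
$\epsilon=\min\{1,\delta\}$. This is allowed because $\Delta$ is a positive
integer.
\end{proof}

\section{The optimal local Lehmer inequality}

We begin with a lemma on valued fields, which is needed only for
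Theorem~\ref{T:wild}(b). The use of an element of least degree in a disc comes
from the theory of minimal pairs; compare the fundamental principle of Popescu
and Zaharescu \cite{PZ}.

\begin{lemma}\label{L:disc}
Normalize $w$ on $K_0$. Let $y,\xi\in\Omega$, and let $e$, $e_p$, $\fins$ refer to
the extension $K_0(y)/K_0$. Suppose that $[E(\xi):E]$ is a power of $p$ for every
finite extension $E$ of $K_0$. If $\delta=\|y-\xi\|\notin\Z[1/p]$, then
$\delta\ge1/(e\,e_p\fins)$.
\end{lemma}

\begin{proof}
Let $K_1$ be the maximal unramified subextension of $K_0(y)/K_0$, so that
$[K_1(y):K_1]=e\fins$. The disc $\mathcal{B}=\{z:\|z-y\|\le\delta\}$ contains $y$
and $\xi$. Choose $z\in\mathcal{B}$ of least degree $m$ over $K_1$.

Every nonzero element of $K_1(z)$ is $h(z)$ for some $h\in K_1[X]$ of degree less
than $m$. Such an $h$ has no root in $\mathcal{B}$. Factoring $h$, we see that
$h(z')/h(z)$ is a unit with residue $1$ for every $z'\in\mathcal{B}$. Thus the
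value group and residue field of $K_1(z)$ are contained in those of $K_1(z')$,
and $m$ divides $[K_1(z'):K_1]$. Taking $z'=\xi$ and $z'=y$ shows that $m$ is a
power of $p$ dividing $e\fins$. Hence $m\le e_p\fins$.

The degree of $K_1(z,\xi)$ over $K_1$ is now a power of $p$, so
$\|z-\xi\|\in\Z[1/p]$. It follows that $\|z-\xi\|<\delta$, and therefore
$\|y-z\|=\delta>0$. But $y-z$ lies in $K_1(y,z)$, whose ramification index over
$K_0$ is at most $em$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $y=x/\gamma$, so that $G(y)=g_v(x)>0$. The field $L=K_{v_0}(x,\gamma)$
contains $y$ and the coefficients of $\Phi$. Its value group is $\frac1{e'}\Z$
with $e'\le|t|^se$.

If $s=r$, then $\Delta=0$ and $G(y)=\|y\|\ge1/e'\ge|t|^{-r}e^{-1}$. This is the
required bound, with a constant independent of $v_0$.

Only finitely many finite places have $s<r$. At such a place $\Delta\ge1/e'$, so
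we may take $\epsilon=1/e'$ in Lemma~\ref{L:box}(b). The conclusion of that lemma
cannot hold. Indeed, for $b\ne0$ the element $\Phi_b(y)$ lies in $L$ and has
$G(\Phi_b(y))>0$, so $\|\Phi_b(y)\|\ge1/e'$. Hence the hypothesis fails, which
gives
\begin{equation}\label{E:explicit}
g_v(x)>c_A^{-r}\,(2|t|^{2s})^{-k}\,\Delta^{1-k}\,e^{-k}.
\end{equation}
The bounds for $\hhat_v(x)$ follow from \eqref{E:height}, since $e\le d$ and
$1\le k\le r^2$.
\end{proof}

\begin{remark}
Once $A$, $t$, $r$ and $s$ are fixed, the constant in \eqref{E:explicit} depends
on $\phi$ only through the number
$\Delta=v_0(a_R)-\frac{q^R-1}{q^S-1}v_0(a_S)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:wild}]
For $s=r$ both parts follow from Theorem~\ref{T:main}. So fix one of the finitely
many $v_0$ with $s<r$. Let $K_0=K_{v_0}(\gamma,\Phi[t])$, normalize $w$ on $K_0$,
and put $y=x/\gamma$. By multiplicativity in towers, each of the invariants $e$,
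$e_p$, $\fins$ of $K_0(y)/K_0$ is at most $[K_0:K_{v_0}]$ times the corresponding
invariant of $v|v_0$. We may therefore let these symbols refer to $K_0(y)/K_0$.

Apply Lemma~\ref{L:box}(b) with $\epsilon=1/e_p$. If its hypothesis fails, then
$G(y)\gg e_p^{-(n+1)r/s}$, which implies both (a) and (b). Otherwise there is
$b\ne0$ with
$$|b|^s\ll e_p^n\qquad\text{and}\qquad 0<\|\Phi_b(y)\|<1/e_p.$$
This norm lies in $\frac1e\Z$, and $\frac1e\Z\cap\Z[1/p]=\frac1{e_p}\Z$. So it is
at least $1/e$, and it is not in $\Z[1/p]$. Lemma~\ref{L:ppower}(b), applied to
$\Phi_b(y)$ with $\xi=0$, gives $|b|^rG(y)\gg e^{-r/s}$. This proves (a).

Now write $\Phi_b(y)=c\prod_\zeta(y-\zeta)$, where $c\in K_0$ and $\zeta$ runs
over the roots of $\Phi_b$ with multiplicity. For some $\zeta$ we must have
$w(y-\zeta)\notin\Z[1/p]$. This valuation is negative, since
$G(y-\zeta)=G(y)>0$. Put $\delta=\|y-\zeta\|$. Because $G(\zeta)=0$,
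Lemma~\ref{L:box}(a) provides $\xi\in T$ with $\|\zeta-\xi\|<\delta$. Then
$\|y-\xi\|=\delta\notin\Z[1/p]$. Lemmas~\ref{L:ppower}(a) and \ref{L:disc} give
$\delta\ge1/(e\,e_p\fins)$, and Lemma~\ref{L:ppower}(b) proves (b).
\end{proof}

We turn to optimality. Our points will be constructed in $\Omega$, and the next
lemma replaces them by points of $K^{\alg}$ of controlled degree.

\begin{lemma}\label{L:global}
Let $K_0$ be a finite extension of $K_{v_0}$ containing $\gamma$ and an element
$\lambda\notin\OO$. There is an integer $N_0$ with the following property. Let
$D$ be a positive integer, and let $y\in\Omega$ satisfy $[K_0(y):K_0]\le D$ and
$\|y\|=\|\lambda\|/D$. Let $z\in K_0(y)$, and let $e$ be a positive multiple of
$N_0D$. Then there is $x\in\Omega$, algebraic over $K$, such that
$x/\gamma\equiv z$ and the induced place $v$ of $K(x)$ has $e(v|v_0)=e$ and
$d=ef\le N_0e$.
\end{lemma}

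\begin{proof}
Normalize $w$ on $K_0$, and put $j=\|\lambda\|$ and $N_0=j!\,[K_0:K_{v_0}]$. Let
$e_1$ and $f_1$ be the ramification index and residue degree of $K_0(y)/K_0$.
Then $i=e_1j/D$ is a positive integer with $if_1\le j$. So $e_1$ divides $j!\,D$,
and $f_1\le j$. Put $x_0=\gamma z$. The ramification index $e_0$ of
$K_{v_0}(x_0)/K_{v_0}$ therefore divides $e$, and its residue degree $f_0$ is at
most $N_0$.

Choose finitely many $h\in K[X]$ such that the values $h(x_0)$ consist of a
uniformizer of $K_{v_0}(x_0)$ and units generating its residue extension.
Approximate the minimal polynomial of $x_0$ over $K_{v_0}$ by a separable
polynomial over $K$ of the same degree $e_0f_0$. If the approximation is close
enough, it has a root $x_1$ such that $x_1/\gamma\equiv z$ and every
$h(x_1)/h(x_0)$ is a unit with residue $1$. The induced place of $K(x_1)$ has
ramification index at least $e_0$ and residue degree at least $f_0$. Since
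$[K(x_1):K]\le e_0f_0$, all three inequalities are equalities.

Adjoin to $K(x_1)$ a root of a separable Eisenstein polynomial of degree $e/e_0$.
We get a separable extension $K(\alpha)$ of degree $ef_0$, with ramification
index $e$. For all but finitely many $c\in K$ it is generated by $x=x_1+c\alpha$.
Choose such a $c$ with $v_0(c)$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(a)]
By Lemma~\ref{L:torsion}(a), $\Phi[t]$ has a non-integral element. By
Lemma~\ref{L:torsion}(b), this element has iterated preimages under $\Phi_t$ of
arbitrarily small norm, and they are again non-integral. So we can fix
$\lambda\in T$ with $0<\|\lambda\|<\rho$. Let
$K_0=K_{v_0}(\gamma,\Phi[t],\lambda)$, and normalize $w$ on $K_0$.

Let $\ell>\|\lambda\|$ be an integer prime to $p$, and let $Q=|t|^{sm}$ with
$m\ge0$. Consider
$$H(Y)=\Phi_{t^m}(Y^\ell)-Y-\lambda,\qquad\delta=\frac{\|\lambda\|}{\ell Q}.$$
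The polynomial $\Phi_{t^m}(X)$ has $Q$ integral roots, counted with multiplicity.
By Lemma~\ref{L:basic}(b) it has no other root of norm at most $\|\lambda\|/Q$.
So its term of degree $Q$ strictly dominates when $\|X\|=\|\lambda\|/Q$.
Consequently, when $\|Y\|=\delta$, the largest terms of $H$ are exactly those of
degrees $0$ and $\ell Q$. The corresponding side of the Newton polygon gives a
root $y$ of $H$ with $\|y\|=\delta$ and $[K_0(y):K_0]\le\ell Q$.

The choice of $\ell$ ensures that $\delta\notin\Z[1/p]$, so $G(y)>0$ by
Lemma~\ref{L:ppower}(b). Since $\Phi_{t^m}(y^\ell)=y+\lambda$ and $\lambda$ is
torsion, Lemma~\ref{L:basic}(b) gives
$$0<G(y^\ell)=Q^{-r/s}G(y)\ll(\ell Q^2)^{-r/s}.$$

Let $N_0$ be as in Lemma~\ref{L:global}. Fix an integer $\ell_0>\|\lambda\|$
prime to $p$, and put $N=N_0\ell_0$. Given a multiple $e$ of $N$, let $\ell$ be
the prime-to-$p$ part of $e/N_0$, and let $Q$ be the largest power of $|t|^s$
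dividing $e/N_0$. Then $\ell Q^2\gg e\,e_p$. Apply Lemma~\ref{L:global} with
$D=\ell Q$ and $z=y^\ell$.
\end{proof}

To go beyond the exponent $2r/s$ we use an equation that produces the factor
$Q^{-r/s}$ several times without raising the degree.

\begin{lemma}\label{L:shift}
Let $\lambda\in\Omega\setminus\OO$, let $\theta\in\F_q^{\alg}$, and let $\mu\ge2$
be an integer. Suppose that
\begin{enumerate}
\item[(i)] $\Phi_t(z)\equiv z^{q^S}$ whenever $q^S\|z\|\le\|\lambda\|$;
\item[(ii)] $G(\theta^j\lambda)=0$ for $0\le j\le\mu-2$, and
$\kappa=G(\theta^{\mu-1}\lambda)>0$.
\end{enumerate}
Let $Q=q^{Sm}>1$ satisfy $\theta^Q=\theta$ and $\|\lambda\|/Q<\kappa$. Then every
root $y$ of $Y^Q-\theta Y=\lambda$ satisfies
$$\|y\|=\|\lambda\|/Q\qquad\text{and}\qquad G(y)=\kappa\,Q^{-\mu r/s}.$$
Moreover the function $e_p^{-\mu r/s}$ is attained at $v_0$.
\end{lemma}

\begin{proof}
The value of $\|y\|$ is clear from the equation. Applying (i) $m$ times, we get
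$$\Phi_{t^m}(\theta^jy)\equiv\theta^jy^Q=\theta^j\lambda+\theta^{j+1}y.$$
Hence $Q^{r/s}G(\theta^jy)=G(\theta^j\lambda+\theta^{j+1}y)$. For $j\le\mu-2$ the
right side is $G(\theta^{j+1}y)$. For $j=\mu-1$ it is $\kappa$, because
$G(\theta^\mu y)\le\|y\|<\kappa$. These $\mu$ equalities give the value of $G(y)$.

Fix one admissible value $Q_0$ of $Q$. All its positive powers are admissible.
Take $K_0=K_{v_0}(\gamma,\lambda,\theta)$ in Lemma~\ref{L:global}, and put
$N=N_0Q_0$. Given a multiple $e$ of $N$, let $Q$ be the largest power of $Q_0$
dividing $e/N_0$. Then $Q\gg e_p$, and that lemma applies with $D=Q$ and $z=y$.
\end{proof}

\begin{example}\label{E:trace}
Let $A=\F_q[t]$ and $K=\F_q(u)$, and let $v_0$ be the place $u=0$. For
$1\le s<r$ and $\eta\in\{0,1\}$, define
$$\phi_t=\eta u\,\tau^0+u^{1-q^s}(\tau^s+\tau^{s+1}+\dots+\tau^r).$$
The characteristic is finite for $\eta=0$ and generic for $\eta=1$. The stable
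rank at $v_0$ is $s$. With $\gamma=u$ and $\Tr(X)=X+X^q+\dots+X^{q^n}$ we have
$$\Phi_t(y)=\eta uy+\bigl(u^{-1}\Tr(uy)\bigr)^{q^s}.$$
Put $\kappa=(q^s-1)/(q^r-1)$. We claim that
\begin{align}
&\Phi_t(y)\equiv y^{q^s}\quad\text{if }\|y\|\le q^{-s},\label{E:small}\\
&G(y)=\|y\|-1+\kappa\quad\text{if }\|y\|>1,\label{E:large}\\
&G(c/u)=\begin{cases}0&\text{if }\Tr(c)=0,\\ \kappa&\text{if }\Tr(c)\ne0,
\end{cases}\qquad\text{for }c\in\F_q^{\alg}.\label{E:const}
\end{align}
Indeed, if $\|y\|\le1/q$, then $uy$ and all the $u^{q^i-1}y^{q^i}$ with $i\ge1$
are integral. This gives \eqref{E:small}. If $\|y\|>1$, the leading term
dominates and $\|\Phi_t(y)\|=q^r(\|y\|-1)+q^s$. Iterating gives \eqref{E:large}.
Finally, $\Phi_t(c/u)$ is integral if $\Tr(c)=0$, and it has norm $q^s$
otherwise. Since $q^s-1+\kappa=q^r\kappa$, we obtain \eqref{E:const}.

Let $\theta$ generate $\F_{q^{n+1}}$ over $\F_q$. The trace form is
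non-degenerate, so there is $\beta\in\F_{q^{n+1}}$ with $\Tr(\beta\theta^j)=0$
for $0\le j<n$ and $\Tr(\beta\theta^n)=1$. Let $Q$ be any positive power of
$q^{s(n+1)}$. Then $1/Q\le q^{-r}<\kappa$. Put $x=uy$, where
$$y^Q-\theta y=\beta/u.$$
The field $\F_{q^{n+1}}(y)$ has degree $(n+1)Q$ over $K$. It has a single place
above $v_0$, with ramification index $Q$. As $\|y\|=1/Q$, the unique place $v$ of
its subfield $K(x)$ above $v_0$ has $e=Q$ and $d=ef\le(n+1)e$.
Lemma~\ref{L:shift}, with $\lambda=\beta/u$ and $\mu=n+1$, gives
$$\hhat_v(x)=\frac{q^s-1}{q^r-1}\;e^{-r(r-s+1)/s}.$$
\end{example}

For general $A$ we obtain the same behaviour from Tate uniformization.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(b)]
By part (a), it is enough to construct a module to which Lemma~\ref{L:shift}
applies with $\mu=n+1$.

\emph{Step 1: a module of rank $s$.} Let $\mathfrak{p}=\mathfrak{p}_0$ if
$\mathfrak{p}_0\ne0$, and otherwise let $\mathfrak{p}$ be any maximal ideal of
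$A$. Choose a separable extension of $\Frac(A)$ of degree $s$ that is totally
ramified at $\mathfrak{p}$ and at $\infty$, and let $A'$ be the integral closure
of $A$ in it. There is a Drinfeld $A'$-module of rank one and generic
characteristic over a global field $K_1$ \cite[Chapter 7]{Goss}. In rank one,
stable reduction is good reduction. So, after enlarging $K_1$ and conjugating, we
may assume that the module has good reduction at a place $v_1$ above
$\mathfrak{p}$, with finite residue field $\F$. Its restriction $\psi$ to $A$ has
rank $s$.

Let $t$ generate a power of $\mathfrak{p}$. Then $tA'$ is a power of the
characteristic ideal of the reduced rank one module, so the reduction
$\bar\psi_t$ is purely inseparable. Choose $\theta$ of degree $n+1$ over $\F$.
After replacing $t$ by a power, we have
$$\bar\psi_t=\tau^S\qquad\text{and}\qquad\theta^{q^S}=\theta.$$
If $\mathfrak{p}_0\ne0$, replace $\psi$ by $\bar\psi$, viewed over $K_1=\F(u)$,
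and let $v_1$ be the place $u=0$. In both cases $\psi$ has characteristic
$\mathfrak{p}_0$. We use the notation $\Omega$, $\OO$, $\|\cdot\|$ at $v_1$.

\emph{Step 2: a lattice.} Choose $\lambda_0$ algebraic over $K_1$, with
$\|\lambda_0\|>0$ so small that $\psi_t(z)\equiv z^{q^S}$ for
$\|z\|\le\|\lambda_0\|$. Enlarge $K_1$ to contain $\theta$ and $\lambda_0$. For
$c_0,\dots,c_n\in A$, not all zero, we have
\begin{equation}\label{E:orth}
\Bigl\|\sum_{j=0}^n\psi_{c_j}(\theta^j\lambda_0)\Bigr\|=D\,\|\lambda_0\|,
\qquad\text{where }D=\max_j|c_j|^s.
\end{equation}
Indeed, the sum divided by $\lambda_0^D$ reduces to a non-trivial $\F$-linear
combination of $1,\theta^D,\dots,\theta^{nD}$. This is nonzero, because $D$ is a
power of $p$ and so $\theta^D$ has degree $n+1$ over $\F$.

By \eqref{E:orth}, the module $\Lambda=\sum_{j<n}\psi_A(\theta^j\lambda_0)$ is
free of rank $n$, and it has finitely many elements in each disc. Tate
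uniformization \cite[Proposition 7.2]{Dr} then says the following. The product
$$\mathcal{E}(z)=z\prod_{0\ne\omega\in\Lambda}(1-z/\omega)$$
is an entire additive power series, congruent to $z$ modulo the maximal ideal.
The relation $\mathcal{E}\psi_a=\Psi_a\mathcal{E}$ defines a Drinfeld module
$\Psi$ of rank $s+n=r$ over the integers of the completion of $K_1$. It has the
same reduction and the same structure map as $\psi$.

Let $G$ be the function of Section~2 attached to $\Psi$. For $j<n$ we have
$\mathcal{E}(\theta^j\lambda_0)=0$. If $z=\psi_{t^m}(\theta^n\lambda_0)$, then
\eqref{E:orth} gives $\|z-\omega\|\ge\|\omega\|$ for all $\omega\in\Lambda$, and
so $\|\mathcal{E}(z)\|\ge\|z\|$. Thus the $\Psi_t$-orbit of
$\mathcal{E}(\theta^n\lambda_0)$ is unbounded, and
$G(\mathcal{E}(\theta^n\lambda_0))>0$ by Lemma~\ref{L:basic}(a).

Since $\mathcal{E}$ is entire and reduces to $z$, we have
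$\mathcal{E}(z)\equiv z$ when $\|z\|$ is small enough. Put
$\lambda=\lambda_0^{1/q^{Sm}}$ with $m$ large. Then
$$\Psi_{t^m}(\theta^j\lambda)\equiv\Psi_{t^m}(\mathcal{E}(\theta^j\lambda))
=\mathcal{E}(\psi_{t^m}(\theta^j\lambda))\equiv\mathcal{E}(\theta^j\lambda_0).$$
So $G$ satisfies condition (ii) of Lemma~\ref{L:shift} with $\mu=n+1$, for all
large $m$.

\emph{Step 3: descent to a global field.} Fix generators of the $\F_q$-algebra
$A$, one of which is $t$. Consider their images under a homomorphism with the
same degrees and constant terms as $\Psi$. The relations in $A$, including
commutativity, are finitely many polynomial equations in the remaining
coefficients. By Greenberg's theorem \cite{Gr}, a solution of such a system in
the completion of an excellent henselian discrete valuation ring is a limit of
solutions in the ring itself. Apply this to the henselization of the local ring
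of $v_1$. We obtain Drinfeld modules $\phi$ of rank $r$ and characteristic
$\mathfrak{p}_0$, each defined over a finite extension $K$ of $K_1$ inside the
completion, with $\phi_t$ arbitrarily close to $\Psi_t$. Let $v_0$ be the induced
place of $K$.

Choose $\phi$ so close that $\phi_t$ and $\Psi_t$ have the same reduction $\tau^S$
and the same $\Delta$, and that $\phi_t(z)\equiv\Psi_t(z)$ for $\|z\|\le\Delta$.
Then $\phi$ has stable rank $s$, and we may take $\gamma=1$. The orbits of any
point under $\phi_t$ and $\Psi_t$ agree modulo $\OO$, up to and including the
first term of norm greater than $\Delta$, if there is one. By
Lemma~\ref{L:basic}(a), the modules $\phi$ and $\Psi$ have the same function $G$.
So condition (ii) holds for $\phi$. Condition (i) holds for large $m$, because
$\phi_t$ reduces to $\tau^S$.
\end{proof}

Next we show that the range \eqref{E:range} cannot be narrowed. The proof treats
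$\Omega/\OO$ as a module over a twisted polynomial ring, a point of view used by
Mornev and Pink \cite{MP}.

\begin{proposition}\label{P:family}
Let $A=\F_q[t]$, let $1\le s<r$, and let $\mu$ be an integer with
$2\le\mu\le r-s+1$. There is a Drinfeld module of rank $r$ over a global field,
and a finite place $v_0$ with stable rank $s$, such that $k(\phi,v_0)=\mu r/s$.
\end{proposition}

\begin{proof}
Let $I\subset\{0,\dots,n\}$ have $\mu$ elements, among them $0$ and $n$. Let
$P(X)=\sum_{i\in I}\alpha_iX^{q^i}$, where the $\alpha_i\in\F_q^{\alg}$ are
nonzero and $\alpha_0=1$. Let $\F\supset\F_q$ be a finite field containing the
coefficients and roots of $P$. Over $K=\F(u)$, with $v_0$ the place $u=0$, put
$$\phi_t(y)=\Phi_t(y)=\bigl(u^{-1}P(uy)\bigr)^{q^s}.$$
Statements \eqref{E:small}--\eqref{E:const} hold with $P$ in place of $\Tr$, by
the same proofs.

We first show that $g_v(x)>0$ implies $g_v(x)\gg e^{-\mu r/s}$, for every such
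$P$. Put $\sigma=\tau^s$. A nonzero $U\in\F\{\sigma\}$ acts bijectively on
$\Omega/\OO$, and it multiplies norms by $q^{s\deg U}$. So the skew field of
fractions of $\F\{\sigma\}$, which we view inside $\F((\sigma^{-1}))$, acts with
the same rule for norms.

Let $m$ be the least integer with $q^{sm}>e$, and let $J=\mu m+1$. It is enough
to show that $G(x)\le\kappa q^{-rJ}$ implies $G(x)=0$. Under this hypothesis,
\eqref{E:large} shows that the points $x_j=\Phi_{t^j}(x)$ have $\|x_j\|\le1$ for
$j\le J$. For $j<J$, Lemma~\ref{L:torsion}(b) gives a root $c_j$ of $P$ with
$\|x_j-c_j/u\|\le q^{-s}$. Then $x_{j+1}\equiv\sigma(x_j-c_j/u)$ by
\eqref{E:small}. Therefore
$$\|x-h_0(1/u)\|\le q^{-sJ},\qquad\text{where }
h_0=\sum_{j=0}^{J-1}\sigma^{-j}c_j.$$
Solving $m$ linear equations in $m+1$ unknowns, we find $U,V\in\F\{\sigma\}$ with
$U\ne0$, $\deg U\le m$ and $\deg(Uh_0-V)<-m$. Since $J>2m$, the element
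$U(x)-V(1/u)$ of $K(x)$ has norm less than $q^{-sm}<1/e$. It is therefore
integral. So $x\equiv h(1/u)$ with $h=U^{-1}V$, and $\deg(h-h_0)\le-J$. We may
thus write $h=\sum_{j\ge0}\sigma^{-j}c_j$, keeping the first $J$ coefficients.

Let $h\mapsto h^{(i)}$ be the automorphism that raises all coefficients to the
power $q^i$. The element
$$H=\sum_{i\in I}h^{(i)}\alpha_i=\sum_{j\ge0}\sigma^{-j}P(c_j)$$
has degree at most $-J$. By a dimension count, the $\mu$ polynomials $U^{(i)}$
have a nonzero common left multiple $W$ of degree at most $\mu m$. Then $WH$ is a
polynomial of negative degree, so $H=0$. Hence every $c_j$ is a root of $P$. By
\eqref{E:small} and \eqref{E:const}, $G$ vanishes at each $\sigma^{-j}(c_j/u)$.
The partial sums of these elements converge to $x$ in $\Omega/\OO$, and
$G\le\|\cdot\|$. So $G(x)=0$, as required.

Now let $\theta$ have degree $n+1$ over $\F_q$. The elements $\theta^{q^i}$ with
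$i\in I$ are distinct. By Vandermonde's determinant we can choose the $\alpha_i$,
all nonzero and with $\alpha_0=1$, so that $P(\theta^j)=0$ for $0\le j\le\mu-2$
and $P(\theta^{\mu-1})\ne0$. Lemma~\ref{L:shift} with $\lambda=1/u$ then gives
$k(\phi,v_0)\ge\mu r/s$.
\end{proof}

\begin{remark}
Ghioca's modules $\tau^r-t^{1-q^{r_0}}\tau^{r_0}$ \cite[Example 3.6]{Gh} become
isomorphic, over a finite extension, to the module above with $s=r_0$ and
$P=X+X^{q^n}$. A fixed finite extension changes $e$ by a bounded factor. So the
lower bound just proved and \eqref{E:range} show that their exact exponent at the
place $t=0$ is $2r/r_0$, twice the tame exponent.
\end{remark}

It remains to treat the places that are not finite. The first part of the next
proof extends \cite[Example 3.9]{Gh} from the Carlitz module to all Drinfeld
modules. It shows that the finiteness hypothesis in Theorems~\ref{T:main} and
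\ref{T:wild} is always needed.

\begin{proof}[Proof of Corollary~\ref{C:iso}]
Suppose that $v_0(\iota(t))<0$, and define $G$ using $\phi$ itself. Take
$y_0\in\Omega$ with $G(y_0)>0$, and let $y_{m+1}$ be a root of $\phi_t(Y)-y_m$ of
largest valuation. The Newton polygon gives
$w(y_{m+1})\ge w(y_m)-w(\iota(t))$, so $w(y_m)\to\infty$. For large $m$ the first
side of the polygon therefore has length one, and $y_{m+1}\in K_{v_0}(y_m)$. Thus
the $y_m$ have bounded degree over $K_{v_0}$, while $G(y_m)=|t|^{-rm}G(y_0)$. The
function $G$ is locally constant where it is positive. Approximating the minimal
polynomials of the $y_m$ by polynomials over $K$, we get points of bounded degree
over $K$ with arbitrarily small positive local height. So \eqref{E:LL} fails at
$v_0$ for every $k$.

Now assume that \eqref{E:LL} holds at all places with $k=1$. We have just seen
that all places must be finite, so $\iota(A)\subset\F_q^{\alg}$. By
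\eqref{E:range}, the stable rank is $r$ everywhere. Choose $t$ with
$\iota(t)\ne0$. The elements $a_i^{q^R-1}/a_R^{q^i-1}$ of $K$ have no poles, so
they lie in $\F_q^{\alg}$. If $\phi'$ is a conjugate of $\phi$ with $\phi'_t$
monic, it follows that $\phi'_t\in\F_q^{\alg}\{\tau\}$. Every $\phi'_a$ preserves
the infinite subset $\bigcup_m\phi'[t^m]$ of $\F_q^{\alg}$, so by interpolation
its coefficients lie in $\F_q^{\alg}$. As $A$ is finitely generated, $\phi'$ is
defined over a finite field.

Conversely, if $\phi$ has a conjugate defined over a finite field, then every
place is finite with stable rank $r$. Theorem~\ref{T:main} then gives
\eqref{E:LL} with $k=1$.
\end{proof}

\end{document}
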